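\documentclass[11pt,a4paper]{article}
\usepackage[margin=2.7cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\Otilde}{\widetilde{O}}
\newcommand{\out}{\mathrm{out}}

\title{Simpler Deterministic Replacement Paths\\ and Distance Sensitivity Oracles}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give short, self-contained proofs of the two derandomization theorems of
Alon, Chechik and Cohen [ICALP 2019].

Their main theorem solves the replacement paths problem in unweighted directed
graphs in deterministic $\Otilde(m\sqrt n)$ time. Harada and Terao [2026]
recently found a much simpler $O(m\sqrt n)$ algorithm, whose pivots are whole
BFS layers. Both proofs reduce replacement paths to detours, divide the detours
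into two kinds, and give an algorithm for each kind. We keep the pivots of
Harada and Terao and show that neither the reduction nor the division is needed.
One formula gives every replacement distance, and one sweep along the shortest
path evaluates it in $O(m\sqrt n)$ time.

Their second theorem gives a deterministic distance oracle for $f$ failures in
real-weighted directed graphs, with $\Otilde(mn^{1+\epsilon})$ preprocessing
time and $\Otilde(n^{2-2\epsilon/f})$ query time. We obtain these bounds from
the basic construction of fault-tolerant trees, by rooting the trees only at
pivots.
\end{abstract}

\section{Introduction}

When a link of a network fails, one would like to know the new distances without
computing them from scratch. We consider two standard forms of this task, in a
directed graph $G=(V,E)$ with $n$ vertices and $m$ edges.

\medskip\noindent{\bf The Replacement Paths problem.}
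The input is $G$ and a shortest $s$-to-$t$ path $P$. For each edge $e$ of $P$,
the output is the $s$-to-$t$ distance once $e$ is deleted.

\medskip\noindent{\bf Distance Sensitivity Oracles.}
An $f$-sensitivity distance oracle ($f$-DSO) is a data structure for $G$. A
query names two vertices $s,t$ and a set $F$ of at most $f$ edges and vertices.
The answer is the $s$-to-$t$ distance once $F$ is deleted.

\medskip
Roditty and Zwick~\cite{RZ} solved the first problem, and Weimann and
Yuster~\cite{WY} the second, by sampling a set of \emph{pivots} that meets all
the relevant long paths. Alon, Chechik and Cohen~\cite{ACC} matched both results
deterministically. This paper gives simpler proofs of their theorems. It claims
no new time bound.

\subsection{Simplifying the Replacement Paths Algorithm}

The following is the main theorem of~\cite{ACC} (Theorem~3 there), in the
sharper, logarithm-free form due to Harada and Terao~\cite{HT}.

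\begin{theorem}\label{thm:rp}
In unweighted directed graphs, the replacement paths problem can be solved by a
deterministic combinatorial algorithm in $O(m\sqrt n)$ time.
\end{theorem}

Our proof consists of one lemma and one loop, and it relies on no result other
than breadth-first search (BFS).

The two consequences drawn in~\cite{ACC} carry over. First, the bound is
conditionally near optimal: by~\cite{VW}, a combinatorial $O(mn^{1/2-\delta})$
algorithm, for a fixed $\delta>0$, would give a truly subcubic combinatorial
algorithm for Boolean matrix multiplication. Second, finding $K$ simple shortest
paths reduces to $O(K)$ replacement paths computations~\cite{RZ}, and so takes
deterministic $\Otilde(Km\sqrt n)$ time.

\subsection{Simplifying the Distance Sensitivity Oracle}

\begin{theorem}\label{thm:dso}
Let $G$ be a directed graph with real edge weights and no negative cycle, let
$0<\epsilon<1$, and let $1\le f=O(\log n)$. An $f$-DSO for $G$ with
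deterministic query time $\Otilde(n^{2-2\epsilon/f})$ can be built
deterministically in $\Otilde(mn^{1+\epsilon})$ time.
\end{theorem}

These are the bounds of~\cite[Section~6]{ACC}. With $\epsilon=1-\alpha$ they
imply Theorem~5 of that paper, which allows $\Otilde(mn^{4-\alpha})$
preprocessing time.

\subsection{Technical Contribution}

{\bf Replacement paths.}
The proofs in~\cite{RZ,ACC,HT} cut a replacement path where it leaves $P$. The
piece that follows, the detour, may or may not contain a pivot, and so two
algorithms are needed. We cut the path at its \emph{last visit to the BFS layer
of the tail of the failed edge}. The distance from $s$ to that point is known in
advance. From that point on the path stays above the layer, and it must meet a
pivot (we count $t$ as one) within the next $\lceil\sqrt n\rceil$ layers. This
holds for every $s$-to-$t$ path, shortest or not. There is therefore a single
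case, and no path has to be put in a normal form.

\medskip\noindent{\bf Distance sensitivity oracles.}
The basic oracle of~\cite{ACC} builds fault-tolerant trees from all $n$ sources,
and misses the target time by a factor of at least $n^{\epsilon/f}$. Section~6.3
of that paper recovers the loss with a second algorithm for the last level of
the trees and a further argument that thins out the paths to be hit. We build
the trees for paths of about $h$ edges from only $\Otilde(n/h)$ sources, and
then the basic construction is fast enough. The thinning argument and the
uniqueness of shortest paths are no longer needed. The second algorithm is
needed only for $f=1$, where it takes one paragraph.

\subsection{Related Work -- the Modulo-Layer Hitting Set of Harada and Terao}

The simplest earlier proof of Theorem~\ref{thm:rp} that we know is
in~\cite{HT}. It replaces the critical paths, the decremental shortest paths
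computation and the greedy selection of~\cite{ACC} by one idea: the pivots are a
smallest residue class of BFS layers. We take this choice from~\cite{HT},
together with the idea of confining a search to a band of layers. Searching from
each pivot in $G\setminus E(P)$ and taking minima along $P$ goes back
to~\cite{RZ}. Splitting a replacement path where it crosses a cut is familiar
from undirected graphs~\cite{MMG}. What is new is Lemma~\ref{lem:formula}, which
shortens both the algorithm and its analysis as follows.

\begin{center}\small
\begin{tabular}{p{2.7cm}p{6.6cm}p{4.6cm}}
\hline
 & Harada and Terao~\cite{HT} & Section~\ref{sec:rp}\\
\hline
Structural facts & a replacement path can be taken to have one detour; a detour
meets a pivot or stays in a block & Lemma~\ref{lem:formula}\\[2pt]
Cases & pivot candidates and block candidates & one\\[2pt]
Searches & from pivots; into pivots; inside blocks & from pivots; inside
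windows\\[2pt]
Combining them & three tables of prefix or suffix minima & one running minimum
per pivot\\
\hline
\end{tabular}
\end{center}

\subsection{More Related Work}

{\bf The replacement paths problem.}
Chechik and Nechushtan~\cite{CN} simplified the algebraic and the planar
algorithms. For the single-source and multiple-source versions in directed
graphs see~\cite{CM,BCCFS,HI}.

\medskip\noindent{\bf Distance sensitivity oracles.}
Our proof of Theorem~\ref{thm:dso} combines known ingredients, which we reprove.
Fault-tolerant trees come from~\cite{CCFK}, their dynamic programming
construction from~\cite{ACC}, and the query graph on the pivots from~\cite{WY}.
Computing the pivots for $2h$ edges from searches rooted at the pivots for $h$
edges is the hub construction of Karczmarz and Sankowski~\cite{KS} for graphs
without failures, a relative of Zwick's bridging sets~\cite{Zwick}. Bil\`o et
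al.~\cite{BCCFS} used such a hierarchy for a single failure. For $f=1$, better
bounds than those of Theorem~\ref{thm:dso} are known~\cite{BK}; we do not use
them. Another route to deterministic oracles is through replacement path
coverings. The covering of~\cite{KP} is larger than the randomized one, and that
of~\cite{BCCCS} is computed from the answers to all queries, so neither gives
Theorem~\ref{thm:dso} directly.

\subsection{Outline}
Section~\ref{sec:prelim} fixes notation. Section~\ref{sec:rp} proves
Theorem~\ref{thm:rp}, and Section~\ref{sec:dso}, which is independent of it,
proves Theorem~\ref{thm:dso}.

\section{Preliminaries}\label{sec:prelim}

The input graph is simple and has no isolated vertices, so $n/2\le m\le n^2$.
We write $d_H(u,v)$ for the distance from $u$ to $v$ in a graph $H$. It is
$\infty$ if there is no such path, in particular if $v$ is not in $H$. For a set
$U$ of vertices, $d_H(U,v)=\min_{u\in U}d_H(u,v)$. The part of a path $Q$ from
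$u$ to $v$ is $Q[u..v]$.

For $F\subseteq V\cup E$ we put $d_G(s,t,F)=d_{G\setminus F}(s,t)$, and drop the
braces when $F$ has one element. The least weight of an $s$-to-$t$ path with at
most $L$ edges in $G\setminus F$ is $d^L_G(s,t,F)$. The notation $\Otilde$ hides
factors polylogarithmic in $n$.

\section{Deterministic Replacement Paths in $O(m\sqrt n)$ Time}\label{sec:rp}

Let $P=\langle s=v_0,\dots,v_k=t\rangle$, let $e_i=(v_i,v_{i+1})$, and let
$G'=G\setminus E(P)$. Discard the vertices that $s$ cannot reach. \emph{Layer}
$j$ is the set $V_j=\{x : d_G(s,x)=j\}$, so $v_j\in V_j$. An edge climbs at most
one layer, and hence
\begin{equation}\tag{$*$}
\text{a path that starts in a layer $\le j$ and ends in a layer $\ge j$ visits $V_j$.}
\end{equation}

Put $L=\lceil\sqrt n\rceil$. As in~\cite{HT}, divide the vertices into $L$
classes, some possibly empty, according to their layer modulo $L$. The set $R$
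of \emph{pivots} consists of a smallest class and the vertex $t$. Thus
$|R|\le\sqrt n+1$, and among any $L$ consecutive layers one is contained in $R$.
The \emph{window} $W_i$ is the subgraph of $G\setminus\{e_i\}$ induced by
$V_i\cup\dots\cup V_{i+L}$.

\subsection{Step 1: the Method of Cutting at a Layer -- a Formula for the Distances}

\begin{lemma}\label{lem:formula}
For every $0\le i<k$,
\[
d_G(s,t,e_i)=\min_{r\in R,\ i<b\le k}
\bigl\{\, i+d_{W_i}(V_i,r)+d_{G'}(r,v_b)+(k-b)\,\bigr\}.
\]
\end{lemma}

\begin{proof}
A finite term on the right is the length of an $s$-to-$t$ walk in four pieces: a
shortest path from $s$ to a vertex of $V_i$, a path in $W_i$, a path in $G'$,
and $P[v_b..t]$. The first piece never reaches layer $i+1$, the graphs $W_i$ and
$G'$ do not contain $e_i$, and the last piece starts after $e_i$. So the walk
avoids $e_i$, which proves ``$\le$''.

Conversely, let $Q$ be any $s$-to-$t$ path that avoids $e_i$. Let
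\begin{itemize}\setlength{\itemsep}{0pt}
\item $u$ be the last vertex of $Q$ in $V_i$,
\item $r$ be the first pivot on $Q$ strictly after $u$,
\item $v_b$ be the first vertex of $Q[r..t]$ that lies on $P$.
\end{itemize}
Here $u$ exists by $(*)$, and $r$ and $v_b$ exist because $t\ne u$ is a pivot
and lies on $P$. All vertices after $u$ are above layer $i$, since otherwise,
by $(*)$, $Q$ would visit $V_i$ again on its way to $t$. In particular $b>i$.
One of the layers $V_{i+1},\dots,V_{i+L}$ is contained in $R$. By $(*)$ and the
choice of $r$, the path $Q[u..r]$ does not rise above that layer, so it lies in
$W_i$. The path $Q[r..v_b]$ lies in $G'$, since only its last vertex is on $P$.
The four pieces into which $u,r,v_b$ cut $Q$ therefore have lengths at least
$i$, $d_{W_i}(V_i,r)$, $d_{G'}(r,v_b)$ and $d_G(v_b,t)=k-b$. This proves
``$\ge$''.
\end{proof}

\subsection{Step 2: a Single Sweep -- Evaluating the Formula}

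\begin{center}
\fbox{\begin{minipage}{0.93\linewidth}
\begin{enumerate}\setlength{\itemsep}{2pt}
\item Run BFS from $s$ in $G$, and form the layers and the set $R$.
\item For each $r\in R$, run BFS from $r$ in $G'$ and set $\out[r]\gets\infty$.
\item For $i=k-1,\dots,0$:
  \begin{enumerate}\setlength{\itemsep}{2pt}
  \item for each $r\in R$, set
        $\out[r]\gets\min\{\out[r],\ d_{G'}(r,v_{i+1})+k-i-1\}$;
  \item run one BFS in $W_i$, starting with all of $V_i$ at distance $0$;
  \item report $i+\min_{r\in R}\{d_{W_i}(V_i,r)+\out[r]\}$ for the edge $e_i$.
  \end{enumerate}
\end{enumerate}
\end{minipage}}
\end{center}

\begin{proof}[Proof of Theorem~\ref{thm:rp}]
After line 3(a) we have $\out[r]=\min_{i<b\le k}\{d_{G'}(r,v_b)+k-b\}$. By
Lemma~\ref{lem:formula}, line 3(c) reports $d_G(s,t,e_i)$.

Lines 1 and 2 take $O(m|R|)$ time, and lines 3(a) and 3(c) take $O(k|R|)$ time
in total. Line 3(b) initializes only the vertices of $W_i$ and scans only their
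outgoing edges. A vertex belongs to at most $L+1$ windows, so these searches
take $O(mL)$ time in total. The sum is $O(m\sqrt n)$.
\end{proof}

\section{Deterministic Distance Sensitivity Oracles}\label{sec:dso}

We first make the weights $\omega$ non-negative by Johnson's
reweighting~\cite{Johnson}. Compute $\phi(v)=d_G(V,v)$ by Bellman--Ford in
$O(mn)$ time, and replace $\omega(u,v)$ by $\omega(u,v)+\phi(u)-\phi(v)\ge0$.
This shifts the weight of every $s$-to-$t$ path by the same known amount.

Next we break ties by the number of edges. Formally, an edge $e$ gets the weight
$(\omega(e),1)$, and pairs are added coordinatewise and compared
lexicographically. All cycles are now positive, so a lightest walk, with or
without an upper bound on its number of edges, is a simple path. Shortest paths
need not be unique. However, all shortest $u$-to-$v$ paths in $G\setminus F$
have the same number of edges, and one may replace another inside a longer
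shortest path.

Throughout, $F$ is a set of at most $f$ edges and vertices. Distances from or to
a vertex of $F$ are infinite, so we assume that the endpoints of a query are not
in $F$. We use the folklore greedy hitting set.

\begin{lemma}\label{lem:greedy}
Given $q\le n^{O(1)}$ subsets of $V$, each of size $L$, a set of
$O((n/L)\log n)$ vertices that meets all of them can be found in
$\Otilde(n+qL)$ time.
\end{lemma}

\begin{proof}
Repeatedly take a vertex that lies in the most sets not yet met. By averaging,
it lies in at least an $L/n$ fraction of them, so $1+(n/L)\ln q$ rounds suffice.
Keep the counts in a heap. Each set causes $O(L)$ updates.
\end{proof}

\subsection{Step 1: the Method of Fault-Tolerant Trees -- Short Paths from One Source}

The next lemma is the basic construction of~\cite[Section~4]{ACC}, run for one
source.

\begin{lemma}\label{lem:trees}
Given $b\in V$ and $1\le L\le n$, one can build in $\Otilde(mL(2L)^f)$ time a
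structure that holds $O(n(2L)^f)$ paths, each of which can be listed in $O(L)$
time. Given $v$ and $F$, it returns $d^L_G(b,v,F)$ in $\Otilde(1)$ time. If this
value is finite, it is attained by a $b$-to-$v$ path of $G\setminus F$ that the
structure holds.
\end{lemma}

\begin{proof}
For $0\le j\le L$ and $v\in V$ we define a tree $T_j(v)$. Each node has a label
$A\subseteq V\cup E$, and the root has the label $\emptyset$. The node stores a
lightest $b$-to-$v$ path with at most $j$ edges in $G\setminus A$, if there is
one. In that case, and if $|A|<f$, it has a child labelled $A\cup\{a\}$ for each
edge and each inner vertex $a$ of the path. A node has fewer than $2L$ children.
So there are $O((2L)^f)$ nodes, of which $O((2L)^{f-1})$ have $|A|<f$.

To query $T_j(v)$ with $F$, start at the root. While the stored path contains
some $a\in F$, move to the child $A\cup\{a\}$. This child exists, because
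$A\subseteq F$ throughout and $a\in F\setminus A$. The final path is optimal in
$G\setminus A$ and lies in the subgraph $G\setminus F$, so it is optimal there.
If the final node stores no path, then $G\setminus F$ has none either. With the
children of each node in a search tree, a query takes $O(f^2\log n)$ time.

We build the trees by increasing $j$. For $j=0$ or $v=b$ the tree is a single
node. Otherwise, to fill the node $A$ of $T_j(v)$, query $T_{j-1}(x)$ with $A$
for each edge $(x,v)$ of $G\setminus A$, extend the answer by that edge, and
keep the lightest result. Store it as its weight, its last edge and a pointer to
the rest. Only if $|A|<f$ do we list the path, in $\Otilde(L)$ time, to create
the children. Thus $T_j(v)$ costs $\Otilde((1+\deg v)(2L)^f)$ time, and summing
over $j$ and $v$ gives the stated bound. The paths held by the structure are
those of the trees $T_L(v)$.
\end{proof}

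\subsection{Step 2: the Method of Doubling -- Computing the Pivots}

\begin{definition}
A set $B\subseteq V$ is an \emph{$h$-hub set} if, for all $u,v,F$ such that the
shortest $u$-to-$v$ paths in $G\setminus F$ exist and have exactly $h$ edges,
one of these paths meets $B$.
\end{definition}

If $n^{\epsilon/f}<4$, running Dijkstra's algorithm on each query already proves
Theorem~\ref{thm:dso}. Otherwise let $h^*$ be the largest power of two with
$4h^*\le n^{\epsilon/f}$. The \emph{scales} are $h=1,2,4,\dots,h^*$.

\medskip\noindent{\bf Preprocessing.}
Start with $B_1=V$, and do the following for each scale $h$ in turn.
\begin{enumerate}\setlength{\itemsep}{0pt}
\item For each $b\in B_h$, apply Lemma~\ref{lem:trees} with $L=2h$, both to $G$
and to the reverse of $G$.
\item Collect the paths with exactly $h$ edges that these structures hold for
$G$. Let $B_{2h}$ be the hitting set of these paths given by
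Lemma~\ref{lem:greedy}.
\end{enumerate}

\begin{lemma}\label{lem:hubs}
Each $B_h$ is an $h$-hub set of size $O((n/h)\log n)$, and the preprocessing
takes $\Otilde(mn^{1+\epsilon})$ time.
\end{lemma}

\begin{proof}
Since $(4h)^f\le n^\epsilon$, scale $h$ collects
$O(|B_h|n^{1+\epsilon})=O(n^3)$ paths, and Lemma~\ref{lem:greedy} bounds the
size of $B_{2h}$. Each of the two steps takes
$\Otilde(|B_h|\,h\,mn^{\epsilon})=\Otilde(mn^{1+\epsilon})$ time, and there are
$O(\log n)$ scales.

The set $V$ is a $1$-hub set. Suppose that $B_h$ is an $h$-hub set, and take a
shortest path of $G\setminus F$ with $2h$ edges. Replace its first $h$ edges by
a shortest path through some $b\in B_h$. At least $h$ edges follow $b$; let $v$
be the vertex $h$ edges after $b$. The structure of $b$ holds a shortest
$b$-to-$v$ path of $G\setminus F$. This path also has $h$ edges, so it meets
$B_{2h}$. Substituting it gives a shortest path between the original endpoints
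that meets $B_{2h}$.
\end{proof}

\subsection{Step 3: Answering a Query}

Given $(s,t,F)$ with $s\ne t$, form a graph $H$ with the following edges,
parallel edges being allowed.
\begin{itemize}\setlength{\itemsep}{0pt}
\item For each scale $h$ and each $b\in B_h\setminus F$, an edge $(s,b)$ of
weight $d_G^{2h}(s,b,F)$ and an edge $(b,t)$ of weight $d_G^{2h}(b,t,F)$.
\item For all $b,b'\in B_{h^*}\setminus F$, an edge $(b,b')$ of weight
$d_G^{2h^*}(b,b',F)$.
\end{itemize}
Compute $d_H(s,t)$ by Dijkstra's algorithm and return it.

\begin{proof}[Proof of Theorem~\ref{thm:dso}]
{\bf Correctness.}
Each edge of $H$ of finite weight stands for a path in $G\setminus F$, so
$d_H(s,t)\ge d_G(s,t,F)$. Conversely, let $Q$ be a shortest $s$-to-$t$ path in
$G\setminus F$, with $\ell$ edges, and let $h$ be the largest scale with
$h\le\ell$. Cut $Q$ into pieces of exactly $h$ edges, followed by a remainder of
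fewer than $h$ edges. By Lemma~\ref{lem:hubs} we may replace each piece by a
shortest path through a vertex of $B_h$. Call these vertices $b_1,\dots,b_p$. In
the sequence $s,b_1,\dots,b_p,t$, consecutive vertices are at most $2h$ edges
apart on the new path. If $h<h^*$, then $\ell<2h$ and so $p=1$. Hence, whatever
$h$ is, the sequence is a walk in $H$ of weight $d_G(s,t,F)$ that uses only
edges of scale $h$.

{\bf Query time.}
The graph $H$ has $\Otilde(n+(n/h^*)^2)$ edges, and Lemma~\ref{lem:trees} gives
each weight in $\Otilde(1)$ time. Since $h^*>n^{\epsilon/f}/8$, a query takes
$\Otilde(n+n^{2-2\epsilon/f})$ time. For $f\ge2$ the second term dominates, and
the proof is complete.

{\bf The case $f=1$.}
The term $n$ comes from the scales below $h^*$, which are needed only when
$\ell<h^*$. We may therefore replace all their edges by one edge $(s,t)$, of any
weight between $d_G(s,t,F)$ and $d_G^{h^*}(s,t,F)$. We tabulate such weights as
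in~\cite[Section~6.3]{ACC} (see also~\cite{DTCR}). Fix $s$. In $O(mh^*)$ time,
Bellman--Ford finds for each $v$ a lightest $s$-to-$v$ path $P_v$ with at most
$h^*$ edges. Let $\delta(v)$ be its weight, or $\infty$ if there is none. For an
edge or vertex $a\ne s$, let $U_a=\{v: a\in P_v\}$. If $F=\emptyset$, or if
$F=\{a\}$ and $t\notin U_a$, the weight $\delta(t)$ will do. For $t\in U_a$,
store the minimum of $\delta(x)+\omega(Z)$ over all $x\notin U_a$ and all
$x$-to-$t$ paths $Z$ in $G\setminus\{a\}$ whose other vertices lie in $U_a$. If
finite, this is the weight of an $s$-to-$t$ walk that avoids $a$. It is at most
$d_G^{h^*}(s,t,a)$: cut a path attaining that value at its last vertex outside
$U_a$, which exists since $s\notin U_a$. One run of Dijkstra's algorithm, on the
edges whose heads lie in $U_a$, computes these minima for all $t\in U_a$. A
vertex lies in at most $2h^*$ of the sets $U_a$, so the time over all $s$ and
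$a$ is $\Otilde(nmh^*)=\Otilde(mn^{1+\epsilon})$.
\end{proof}

\section{Open Questions}

\begin{itemize}\setlength{\itemsep}{0pt}
\item The layers of Section~\ref{sec:rp} do not depend on $t$. Does a formula
like Lemma~\ref{lem:formula} give a short proof of the deterministic
$\Otilde(m\sqrt n+n^2)$ bound for single-source replacement
paths~\cite{CM,BCCFS}?
\item Can the additive term $n$ in the query time of Section~\ref{sec:dso} be
removed without treating $f=1$ separately?
\end{itemize}

\begin{thebibliography}{99}\small\setlength{\itemsep}{1pt}

\bibitem{ACC} N.~Alon, S.~Chechik and S.~Cohen. Deterministic combinatorial
replacement paths and distance sensitivity oracles. ICALP 2019. Numbering refers
to the full version, arXiv:1905.07483.

\bibitem{BK} A.~Bernstein and D.~Karger. A nearly optimal oracle for avoiding
failed vertices and edges. STOC 2009.

\bibitem{BCCCS} D.~Bil\`o, S.~Chechik, K.~Choudhary, S.~Cohen and M.~Schirneck.
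Simpler and improved replacement path coverings. arXiv:2604.27966, 2026.

\bibitem{BCCFS} D.~Bil\`o, K.~Choudhary, S.~Cohen, T.~Friedrich and
M.~Schirneck. Deterministic sensitivity oracles for diameter, eccentricities and
all pairs distances. ICALP 2022. arXiv:2204.10679.

\bibitem{CCFK} S.~Chechik, S.~Cohen, A.~Fiat and H.~Kaplan.
$(1+\epsilon)$-approximate $f$-sensitive distance oracles. SODA 2017.

\bibitem{CM} S.~Chechik and O.~Magen. Near optimal algorithm for the directed
single source replacement paths problem. ICALP 2020.

\bibitem{CN} S.~Chechik and M.~Nechushtan. Simplifying and unifying replacement
paths algorithms in weighted directed graphs. ICALP 2020.

\bibitem{DTCR} C.~Demetrescu, M.~Thorup, R.~A.~Chowdhury and V.~Ramachandran.
Oracles for distances avoiding a failed node or link. \emph{SIAM J. Comput.}
37(5), 2008.

\bibitem{HI} K.~Harada and T.~Izumi. A simple algorithm for the directed
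multiple source replacement paths problem. arXiv:2608.16615, 2026.

\bibitem{HT} K.~Harada \textcircled{r} T.~Terao. Simplified and faster
algorithms for the directed single/dual-failure replacement paths via
modulo-layer hitting sets. arXiv:2610.24817, 2026.

\bibitem{Johnson} D.~B.~Johnson. Efficient algorithms for shortest paths in
sparse networks. \emph{J. ACM} 24(1), 1977.

\bibitem{KS} A.~Karczmarz and P.~Sankowski. A deterministic parallel APSP
algorithm and its applications. SODA 2021. arXiv:2101.02311.

\bibitem{KP} Karthik~C.~S. and M.~Parter. Deterministic replacement path
covering. SODA 2021. arXiv:2008.05421.

\bibitem{MMG} K.~Malik, A.~K.~Mittal and S.~K.~Gupta. The $k$ most vital arcs in
the shortest path problem. \emph{Oper. Res. Lett.} 8(4), 1989.

\bibitem{RZ} L.~Roditty and U.~Zwick. Replacement paths and $k$ simple shortest
paths in unweighted directed graphs. \emph{ACM Trans. Algorithms} 8(4), 2012.
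Preliminary version in ICALP 2005.

\bibitem{VW} V.~Vassilevska Williams and R.~Williams. Subcubic equivalences
between path, matrix, and triangle problems. \emph{J. ACM} 65(5), 2018.
Preliminary version in FOCS 2010.

\bibitem{WY} O.~Weimann and R.~Yuster. Replacement paths and distance
sensitivity oracles via fast matrix multiplication. \emph{ACM Trans. Algorithms}
9(2), 2013.

\bibitem{Zwick} U.~Zwick. All pairs shortest paths using bridging sets and
rectangular matrix multiplication. \emph{J. ACM} 49(3), 2002.

\end{thebibliography}
\end{document}
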